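# The degrees of unstable Adams operations on p-local compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal G$ be a $p$-local compact group with Sylow subgroup $S$ and maximal torus $T$, and let $p^m$ be the order of the extension class $[S]\in H^2(S/T;T)$. For odd $p$ we prove that $\mathcal G$ has a normal unstable Adams operation of degree $\zeta\in\mathbb Z_p^\times$ if and only if $\zeta\equiv1 \pmod{p^m}$, and that the degree homomorphism splits. For $p=2$ we determine the group of degrees to within index two. The main tool is a generation theorem for saturated fusion systems over discrete $p$-toral groups.

## 1. Introduction

Let $\mathcal G=(S,\mathcal F,\mathcal L)$ be a $p$-local compact group with maximal torus $T\ne1$. An *Adams automorphism* of degree $\zeta\in\mathbb Z_p^\times$ is an automorphism $\psi$ of $S$ that restricts to the $\zeta$-power map on $T$. It is *normal* if it induces the identity on $S/T$. Normality is automatic when $C_S(T)=T$ [JLL, Lemma 2.5].

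A *normal unstable Adams operation* is a pair $(\psi,\Psi)$, where $\psi$ is a fusion preserving normal Adams automorphism and $\Psi$ is an automorphism of $\mathcal L$ *covering* $\psi$. This means that
$$\Psi(P)=\psi(P),\qquad [\Psi(f)]=\psi[f]\psi^{-1},\qquad \Psi(\widehat g)=\widehat{\psi(g)}.$$
Here $[f]$ is the image of $f$ in $\mathcal F$, and $\widehat g$ is the morphism of $\mathcal L$ given by $g\in N_S(P,Q)$.

Write $\mathrm{Ad}(\mathcal G)$ for the group of these operations and $\mathrm{Deg}(\mathcal G)$ for the group of their degrees. Put $\Gamma_k=\{\zeta\in\mathbb Z_p^\times:\zeta\equiv1 \bmod p^k\}$. Throughout, $p^m$ is the order of $[S]\in H^2(S/T;T)$.

### Previous results

Junod, Levi and Libman proved that, for some sufficiently large $k$ depending on $\mathcal G$, the degree map has a homomorphic section over $\Gamma_k$ [JLL, Theorem 4.1]. They also showed that $\mathrm{Deg}(\mathcal G)\le\Gamma_m$ [JLL, Proposition 2.8].

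The best subsequent general result I know is due to Levi and Libman [LL17, Theorem 1.5 and the following discussion]. Assuming $C_S(T)=T$, they obtain
$$\Gamma_\ell\le \mathrm{Deg}(\mathcal G)\le\Gamma_m,$$
where $p^\ell$ is the order of an extension class attached to the linking system. The lower bound comes from their *special* operations, which include those constructed in [JLL]. Already for $PSU(2p)$, the special operations do not give all operations up to homotopy [LL17, Proposition 1.6].

For connected $p$-compact groups all degrees occur, by the classification theorems [AGMV, AG].

### New results

**Theorem A.** *Let $\mathcal G$ be any $p$-local compact group with $T\neq1$.*

1. *If $p$ is odd, then $\mathrm{Deg}(\mathcal G)=\Gamma_m$, and $\deg\colon\mathrm{Ad}(\mathcal G)\to\Gamma_m$ has a homomorphic section.*
2. *If $p=2$, then $\Gamma_{m+1}\le\mathrm{Deg}(\mathcal G)\le\Gamma_m$, and the degree map has a homomorphic section over $\Gamma_{\max(m+1,2)}$.*

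For odd $p$, the optimal constant in [JLL, Theorem 4.1] is therefore exactly $k=m$. It depends only on $S$, and $p^m$ divides $|S/T|$. At every prime, if $S$ splits over $T$, then operations of all degrees in $\mathbb Z_p^\times$ exist. For $p=2$ and $m\ge1$, I do not decide between the two remaining possibilities for $\mathrm{Deg}(\mathcal G)$.

We also determine how many operations have a given degree. Let $\mathrm{Ad}(\mathcal F)$ be the group of fusion preserving normal Adams automorphisms. Following [LL17], let $\mathrm{Ad}^{\rm geom}(\mathcal G)$ be the group of homotopy classes of unstable Adams operations on $B\mathcal G$, and let $D(\mathcal F)$ be the group of degrees of the elements of $\mathrm{Ad}(\mathcal F)\cap\mathrm{Aut}_{\mathcal F}(S)$.

**Theorem B.** *Let $p$ be odd, assume $C_S(T)=T$, and put $W=\mathrm{Aut}_{\mathcal F}(T)$. An Adams automorphism of $S$ preserves $\mathcal F$ if and only if it preserves $N_{\mathcal F}(T)$. Moreover,*
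$$\mathrm{Ad}(\mathcal F)/\mathrm{Aut}_T(S)\cong H^1(W;T)\rtimes\Gamma_m,$$
*with $\Gamma_m$ acting by scalars, and there is an exact sequence*
$$1\to H^1(W;T)\to \mathrm{Ad}^{\rm geom}(\mathcal G)\to\Gamma_m/D(\mathcal F)\to1 .$$

It was known that the last degree map is injective if $H^1(W;T)=0$ [LL17, Proposition 1.3]. Theorem B computes both its kernel and its image.

Both theorems rest on Theorem 3.2: every saturated fusion system is generated by $N_{\mathcal F}(T)$ and certain explicitly described automorphism groups of type $SL_2(p)$. This is analogous to the generation of a compact Lie group by its torus normalizer and rank one subgroups. Such automorphism groups appear in the known classifications in rank one [G] and for $|S/T|=p$ [OR].

## 2. Conventions and quoted results

We use the terminology of [BLO07], and write $c_g(y)=gyg^{-1}$. The order of a discrete $p$-toral group is the pair (rank, number of components), ordered lexicographically. Subquotients of $T$ are written additively when regarded as modules.

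Homomorphisms preserve identity components. Hence $N_{\mathcal F}(T)$ consists of the restrictions of those morphisms of $\mathcal F$ whose domain contains $T$. An endomorphism of a discrete $p$-torus is surjective if and only if its kernel is finite.

For a saturated fusion system $\mathcal F$ we use the saturation axioms and the following facts.

- **(F1)** The set $\mathrm{Rep}_{\mathcal F}(P,S)=\mathrm{Inn}(S)\backslash\mathrm{Hom}_{\mathcal F}(P,S)$ is finite [BLO07, Lemma 2.5]. The group $\mathrm{Out}_{\mathcal F}(P)$ is finite, so $\mathrm{Aut}_{\mathcal F}(P)$ is locally finite.
- **(F2)** If $Q$ is fully normalized, then $N_{\mathcal F}(Q)$ is saturated. For each $\mathcal F$-conjugate $Q'$ of $Q$, some morphism $N_S(Q')\to N_S(Q)$ in $\mathcal F$ maps $Q'$ onto $Q$ [BLO14, Theorem 2.3, Lemma 1.7(c)].
- **(F3)** $\mathcal F$ is generated by the automorphisms of its centric radical subgroups [BLO07, Theorem 3.6].
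- **(F4)** There is an inclusion preserving construction $P\mapsto P^\bullet\ge P$, with $T^\bullet=T$ and $N_S(P)\le N_S(P^\bullet)$, whose values lie in finitely many $S$-conjugacy classes. Every morphism $P\to Q$ in $\mathcal F$ extends uniquely to a morphism $P^\bullet\to Q^\bullet$ in $\mathcal F$ [BLO07, §3].
- **(F5)** If $P<Q$ are discrete $p$-toral groups, then $P<N_Q(P)$ [BLO07, Lemma 1.8].
- **(F6)** Any two centric linking systems associated to $\mathcal F$ are isomorphic, compatibly with their projections and distinguished monomorphisms [LL15].

If a finite $p'$-group acts on a discrete $p$-toral group, the latter is a union of finite invariant subgroups. So the usual facts about coprime action apply. In particular, fixed points lift from quotients, and an action that is trivial on all factors of an invariant normal series is trivial.

Let $\omega$ be a primitive $p$-th root of unity. Put $\mathcal O=\mathbb Z_p[\omega]$ and $\mathbb T=\mathcal O[1/p]/\mathcal O$. The module $\mathbb T$ is a discrete $p$-torus of rank $p-1$, on which $1-\omega$ has kernel of order $p$.

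## 3. A generation theorem

**Definition 3.1.** A *root configuration* in $\mathcal F$ is a quadruple $(B,M,P,H)$, where $B\le T$ is fully normalized, $B<M\le P\le N_S(B)$, and $H\le\mathrm{Aut}_{\mathcal F}(P)$ is finite, subject to the conditions below. Bars denote quotients by $B$, and $A=P\cap T$.

- **(R1)** $\bar T=T_1\oplus\dots\oplus T_s$ with each $T_i\cong\mathbb T$. The group $M$ centralizes $B$, and $\bar M$ is elementary abelian with basis $a_1,x_1,\dots,a_s,x_s$. The element $a_i$ generates the kernel of $1-\omega$ on $T_i$. The element $x_i$ acts as $\omega$ on $T_i$ and trivially on $T_j$ for $j\ne i$. We put $V_i=\langle a_i,x_i\rangle$ and $x=x_1\cdots x_s$.
- **(R2)** $\bar P$ is the centralizer of $x$ in $N_S(B)/B$, and it permutes the triples $(T_i,a_i,x_i)$. In particular $M\trianglelefteq P$ and $\bar A=C_{\bar T}(x)=\langle a_1,\dots,a_s\rangle$.
- **(R3)** $H$ normalizes $M$ and acts trivially on $B$ and on $P/M$. It induces on $\bar M$ the group $SL_2(p)$, acting diagonally with respect to the bases $(a_i,x_i)$. The kernel of this action lies in $\mathrm{Inn}(P)$. Also, $H$ contains $\mu=c_u|_P$ for some $u\in T$ with $c_u(x_i)=a_ix_i$ for all $i$.
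- **(R4)** If $\chi\in\mathrm{Hom}_{\mathcal F}(M,S)$ satisfies $\chi(B)=B$ and $\chi(A)\le T$, then $C_{\bar T}(\chi(x))$ is finite.

For example, in $PU(p)$ one can take $B=1$, with $M=P\cong C_p^2$ generated by the clock and shift matrices.

**Theorem 3.2.** *Let $\mathcal F$ be a saturated fusion system over $S$. Let $\mathcal E$ be a fusion system over $S$, not necessarily saturated, with $N_{\mathcal F}(T)\subseteq\mathcal E\subsetneq\mathcal F$. Then there is a root configuration $(B,M,P,H)$ with $H\not\subseteq\mathcal E$, such that $B$ contains every subgroup of $T$ that is normal in $\mathcal F$.*

**Proof.**

**Step 0: the choice of $B$.** Let $\mathcal B$ be the set of subgroups $B\le T$ for which there is a morphism $\varphi\colon R\to S$ in $\mathcal F\setminus\mathcal E$ with $B\trianglelefteq R$ and $\varphi(B)\le T$. Then $1\in\mathcal B$ and $T\notin\mathcal B$.

If $B\in\mathcal B$, then extending $\varphi$ to $RB^\bullet$ by (F4) shows that $B^\bullet\in\mathcal B$. Only finitely many subgroups of $T$ have the form $B^\bullet$, since a subgroup of $T$ has finitely many $S$-conjugates. So we can choose $B\in\mathcal B$ of maximal order.

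Let $B^*$ be a fully normalized conjugate of $B$. By (F2), there are morphisms $\beta$ on $N_S(B)$ and $\gamma$ on $N_S(\varphi(B))$ taking $B$ and $\varphi(B)$ to $B^*$. Both domains contain $T$. Thus $\beta,\gamma\in\mathcal E$, $B^*\le T$, and $\gamma\varphi\beta^{-1}\notin\mathcal E$. We may therefore assume that $B$ is fully normalized and $\varphi(B)=B$.

If $B_1\le T$ is normal in $\mathcal F$, then $\varphi$ extends to $RB_1$, which shows $BB_1\in\mathcal B$. Hence $B_1\le B$.

Now replace $S,\mathcal F,\mathcal E$ by $N_S(B)$, $N_{\mathcal F}(B)$ and $\mathcal E\cap N_{\mathcal F}(B)$. A root configuration with first entry $B$ in the new system is also one in the old system. So we may assume that $B$ is normal in $\mathcal F$. Maximality of $B$ gives:

$(*)$ *If $B<D\le T$, $D\trianglelefteq R$, and $\chi\in\mathrm{Hom}_{\mathcal F}(R,S)$ maps $D$ into $T$, then $\chi\in\mathcal E$.*

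Call $X$ a *line* if $B<X\le S$, $|\bar X|=p$, and $X$ is $\mathcal F$-conjugate to a subgroup of $T$. A fully normalized conjugate of a subgroup of $T$ lies in $T$, as above. So for every line $X$, some morphism $N_S(X)\to S$ in $\mathcal F$ maps $X$ into $T$.

Call $(R,X)$ a *bad pair* if $X\trianglelefteq R$ is a line and no element of $\mathrm{Hom}_{\mathcal E}(R,S)$ maps $X$ into $T$. Badness is preserved by $\mathcal E$-isomorphisms and by enlarging $R$ within $N_S(X)$.

For $(R,X)$ to be bad, it suffices that *one* morphism $\varphi\colon R\to S$ in $\mathcal F\setminus\mathcal E$ maps $X$ into $T$. Indeed, if $\chi\in\mathcal E$ also did so, then $\varphi\chi^{-1}\in\mathcal E$ by $(*)$.

**Step 1: bad pairs exist.** By (F3), there are a centric radical subgroup $R$ and $\alpha\in\mathrm{Aut}_{\mathcal F}(R)\setminus\mathcal E$.

Suppose $R\cap T\le B$. Then $R\cap T=R\cap B$ is invariant under $\mathrm{Aut}_{\mathcal F}(R)$. The elements of $\mathrm{Aut}_{\mathcal F}(R)$ acting trivially on $R\cap T$ and on $R/(R\cap T)$ form a normal $p$-subgroup containing $\mathrm{Aut}_T(R)$. Since $R$ is centric and radical, $N_T(R)\le R$. Applying (F5) in $RT$ gives $T\le R$, which contradicts $\alpha\notin\mathcal E$.

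So $R\cap T\not\le B$. Extend $\alpha$ to $RB$, and choose $D\trianglelefteq RB$ with $B<D\le T$ and $|\bar D|=p$. Then $(RB,\alpha^{-1}(D))$ is bad.

**Step 2: if $(R,X)$ is bad, then $C_{\bar T}(X)$ is finite.** Otherwise, let $Y>B$ be the preimage of the identity component of $C_{\bar T}(X)$. It is normal in $N_S(X)$. Choose $\beta\colon N_S(X)\to S$ with $\beta(X)\le T$. Since $\bar Y$ is a torus, $\beta(Y)\le T$. So $\beta\in\mathcal E$ by $(*)$, contradicting badness.

For a generator $x$ of $\bar X$, the map $1-x$ is thus surjective on $\bar T$. Hence $1+x+\dots+x^{p-1}=0$ on $\bar T$. Letting $\omega$ act as $x$ makes $\bar T$ a divisible torsion $\mathcal O$-module. So $\bar T\cong\mathbb T^s$, where $s=\mathrm{rk}(\bar T)/(p-1)$. In particular,
$$C_{\bar T}(X)\cong C_p^s,\qquad |\bar R|\le p^s|S/T|. \tag{3.1}$$

**Step 3: a maximal bad pair.** Choose a bad pair $(P,X)$ with $|\bar P|$ maximal, and write $\bar X=\langle x\rangle$. Then $\bar P=C_{\bar S}(x)$. Choose $\varphi\colon P\to S$ in $\mathcal F$ with $\varphi(X)\le T$; necessarily $\varphi\notin\mathcal E$. Put
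$$A=P\cap T,\qquad A_1=\varphi^{-1}(T),\qquad M=AA_1 .$$
The groups $A$ and $A_1$ are abelian and normal in $P$, and $A\cap A_1=B$ by $(*)$. So $M$ centralizes $B$, and $\bar M=\bar A\times\bar A_1$.

Choose $a\in C_{\bar A}(P)$ of order $p$, and let $D$ be the preimage of $\langle a\rangle$. The morphism $\varphi^{-1}$ shows that $(\varphi(P),\varphi(D))$ is bad. This pair is also maximal, so $\varphi(\bar P)=C_{\bar S}(\varphi(a))$. By (3.1), both $\bar A$ and $\bar A_1$ are elementary abelian of order $p^s$.

Every subgroup of order $p$ in $C_{\bar A_1}(P)$ gives a bad pair with first entry $P$. By Step 2 it has finitely many fixed points on $\bar T$. Thus $C_{\bar A_1}(P)$ acts freely on the nonzero vectors of $\mathrm{Hom}(\bar T,\mathbb Z/p^\infty)\otimes\mathbb Q$. The group $C_p^2$ has no such representation, so $C_{\bar A_1}(P)=\langle x\rangle$. The same argument for $\varphi^{-1}$ gives $C_{\bar A}(P)=\langle a\rangle$.

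With $V=DX$, we now have
$$C_{\bar M}(P)=\bar V=\langle a,x\rangle,\qquad C_{\bar S}(\bar V)=\bar P .$$

**Step 4: every $\mathcal F$-conjugate $V'$ of $V$ satisfies $|C_{\bar S}(\bar V')|\le|\bar P|$.** By (F2), we may assume that $V'$ is fully normalized, and choose $\beta_1\colon N_S(V)\to N_S(V')$ taking $V$ to $V'$.

Let $C$ be the preimage of $C_{\bar S}(\bar V')$. It contains $\beta_1(P)$ and normalizes the lines $\beta_1(D)$ and $\beta_1(X)$. Choose $\beta_2\colon C\to S$ mapping $\beta_1(D)$ into $T$. By $(*)$, $\beta_2\beta_1|_P\in\mathcal E$. Hence $(\beta_2(C),\beta_2\beta_1(X))$ is bad, and $|\bar C|\le|\bar P|$ by maximality.

This proves (R4): if $\chi(A)\le T$, then $C_{\bar T}(\chi(x))$ centralizes $\chi(\bar V)$.

**Step 5: the group $H$.** Choose $u\in T$ with $(1-x)\bar u=a$, that is, $c_u(x)=ax$. Then $u$ normalizes $V$, and hence $P$. The automorphism $\mu=c_u|_P$ is trivial on $A$ and on $P/A$.

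Make the same construction in $\varphi(P)$ and transport it back. This gives $\mu_1\in\mathrm{Aut}_{\mathcal F}(P)$, trivial on $A_1$ and on $P/A_1$, with $\mu_1(a)=ax$.

The group $G=\langle\mu,\mu_1\rangle$ is finite by (F1). It normalizes $M$, acts trivially on $B$ and $P/M$, and induces $SL(\bar V)$ on $\bar V$. Since $\bar M$ is abelian and $G$ is trivial on $P/M$, the actions of $G$ and $P$ on $\bar M$ commute.

Let $G_0$ be the kernel of the action on $\bar V$. We claim that $G_0\le\mathrm{Inn}(P)$.

If $h\in G_0$ has order prime to $p$, then $[\bar M,h]$ is $P$-invariant and meets $\bar V=C_{\bar M}(P)$ trivially. So $[\bar M,h]=1$, and $h=1$ by coprime action. Thus $G_0$ is a $p$-group.

By the Sylow axiom, there is an $\mathcal F$-isomorphism $\beta\colon P\to P^*$ with $\beta G_0\beta^{-1}\le\mathrm{Aut}_S(P^*)$. The elements of $S$ inducing these automorphisms centralize $\beta(\bar V)$. By Step 4 they lie in $P^*$. This proves the claim.

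The stabilizer of $a$ in $G$ is $G_0\langle\mu\rangle$, which therefore normalizes $A$. Consequently,
$$\text{for } h\in G,\text{ the subgroup } h(A)\text{ depends only on } h(a). \tag{3.2}$$

Choose $w\in G$ with $w(a)=x$ and $w(x)=a^{-1}$, and put
$$A'=w(A),\qquad \mu'=w\mu^{-1}w^{-1},\qquad H=\langle\mu,\mu'\rangle .$$
We have $C_{\bar A'}(P)=\langle x\rangle$. So $\bar A\cap\bar A'=1$ and $\bar M=\bar A\times\bar A'$. The automorphism $\mu'$ is trivial on $A'$ and on $P/A'$. Define $P$-equivariant homomorphisms
$$\nu\colon\bar A'\to\bar A,\quad y\mapsto\mu(y)y^{-1},\qquad\qquad \nu'\colon\bar A\to\bar A',\quad b\mapsto\mu'(b)b^{-1}.$$
Since $\mu'(a)=ax=\mu w(a)$, (3.2) gives $\mu'(A)=\mu(A')$. In other words,
$$\{b\,\nu'(b):b\in\bar A\}=\{\nu(y)\,y:y\in\bar A'\}.$$
So $\nu$ and $\nu'$ are mutually inverse isomorphisms.

The group $H$ induces $SL(\bar V)$ on $\bar V$, so some element of $H$ maps $X$ into $T$. Hence $H\not\subseteq\mathcal E$.

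**Step 6: coordinates.** Each $y\in\bar A'$ acts $\mathcal O$-linearly on $\bar T\cong\mathbb T^s$, and trivially on $\bar A=\ker(\omega-1)$. So it acts as $1+(\omega-1)e_y$ for a unique matrix $e_y\in M_s(\mathcal O)$. These matrices commute.

Put $r_k=(\omega^k-1)/(\omega-1)$. The equation $y^p=1$ gives $\prod_{k=0}^{p-1}(e_y-r_k)=0$. Since $r_k\equiv k \pmod{\omega-1}$, the differences of the $r_k$ are units. As in Minkowski's classical argument, the Chinese remainder theorem now gives
$$\bar T=T_1\oplus\dots\oplus T_n,$$
where the $T_i$ are nonzero divisible $\mathcal O$-modules on which $\bar A'$ acts by distinct characters $\xi_i\colon\bar A'\to\langle\omega\rangle$. In particular $n\le s$.

Since $\nu(y)=(1-y)\bar u$ and $\nu$ is injective, $\bar A'\cong C_p^s$ acts faithfully on $\bar T$. So $n=s$, each $T_i\cong\mathbb T$, and the $\xi_i$ form a basis of the character group.

Let $x_1,\dots,x_s$ be the dual basis of $\bar A'$, and put $a_i=\nu(x_i)\in T_i$. Then $x=x_1\cdots x_s$, and (R1) holds.

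The group $P$ acts $\mathcal O$-linearly on $\bar T$ and normalizes $\bar A'$. So it permutes the $\xi_i$, and with them the $x_i$, the $a_i$ and the $T_i=[\bar T,x_i]$. This gives (R2).

Finally, $\mu$ fixes $a_i$ and sends $x_i$ to $a_ix_i$, while $\mu'$ fixes $x_i$ and sends $a_i$ to $a_ix_i$. Together with Step 5, this gives (R3). ∎

## 4. Extending automorphisms to the torus

Fix a root configuration $(B,M,P,H)$. Write $\bar u=\sum\bar u_i$ with $u_i\in T$ and $\bar u_i\in T_i$, so that $(1-\omega)\bar u_i=a_i$.

**Lemma 4.1.** *For each $i$ there is a subgroup $L_i\le\mathrm{Aut}_{\mathcal F}(M)$ that induces $SL(V_i)$ on $V_i$ and acts trivially on $B$ and on each $V_j$ with $j\ne i$.*

**Proof.** The automorphism $c_{u_i}|_M$ induces a transvection on $V_i$, and is trivial on $B$ and on the other $V_j$. Take the group generated by its $H$-conjugates. ∎

**Lemma 4.2.** *If $g\in\bar P$ and $g^p=1$, then $C_{\bar T}(h(g))$ is infinite for some $h\in H$.*

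**Proof.** If $g$ moves some $T_i$, then it fixes the infinitely many elements $t+gt+\dots+g^{p-1}t$ with $t\in T_i$, and we take $h=1$.

Otherwise $g$ lies in the $H$-invariant subgroup $P_1=C_{\bar P}(\bar M)$. The $p$-power roots of unity in $\mathcal O$ are the powers of $\omega$. So each $y\in P_1$ acts on $T_1$ as $\omega^{\kappa(y)}$, for a homomorphism $\kappa\colon P_1\to\mathbb Z/p$. If $\kappa(g)=0$, take $h=1$.

Suppose $\kappa(g)\ne0$. We have $\mu^k(g)=b^kg$, where $b=(1-g)\bar u\in\bar A$ has $a_1$-coordinate $\kappa(g)$. Choose $w\in H$ with $w(a_i)=x_i$ for all $i$. Then
$$\kappa(w\mu^k(g))=k\,\kappa(g)+\kappa(w(g)).$$
This vanishes for some $k$, and then $w\mu^k(g)$ centralizes $T_1$. ∎

**Proposition 4.3.** *Let $M\le R\le P$. Every $\alpha\in\mathrm{Aut}_{\mathcal F}(R)$ that normalizes $B$ and $A$ extends to an element of $\mathrm{Aut}_{\mathcal F}(RT)$.*

**Proof.** Apply (F2) in $N_{\mathcal F}(B)$. It gives a morphism $\beta$ of that system, defined on $PT$, such that $A^*=\beta(A)\le T$ is fully normalized there. The system $\mathcal F'=N_{N_{\mathcal F}(B)}(A^*)$ is saturated, has maximal torus $T$, and contains $\beta\alpha\beta^{-1}$.

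By Theorem 3.2, $\mathcal F'$ is generated by $N_{\mathcal F'}(T)$ and the groups $H'$ of its root configurations $(B',M',P',H')$ with $A^*\le B'$. Write $\beta\alpha\beta^{-1}$ as a composite of restrictions of such generators. It suffices to show that no group $H'$ occurs, since then $\alpha\in N_{\mathcal F}(T)$.

If one does occur, there is a morphism $\gamma\in\mathrm{Hom}_{\mathcal F'}(\beta(R),P')$. Let $\tilde x\in M$ lift $x$. Then $\gamma\beta(\tilde x)^p\in B\le B'$. By Lemma 4.2, there is $h\in H'$ such that $g=h\gamma\beta(\tilde x)$ has infinitely many fixed points on $T/B'$.

Thus $1-g$ is not surjective on $T/B'$, and hence not on $T/B$. So $C_{\bar T}(g)$ is infinite. But $h\gamma\beta|_M$ normalizes $B$ and maps $A$ to $A^*\le T$. This contradicts (R4). ∎

## 5. Stable cocycles

Let $d\in Z^1(S;T)$, so that $d(gg')=d(g)+g\cdot d(g')$. Say that $d$ has *weight* $\lambda\in\mathbb Z_p$ if $d|_T$ is multiplication by $\lambda$. The formula
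$$\psi_d(g)=d(g)\,g$$
gives a bijection between cocycles of weight $\zeta-1$ and normal Adams automorphisms of degree $\zeta\in\mathbb Z_p^\times$. Adding the coboundary $g\mapsto t-g\cdot t$ to $d$ replaces $\psi_d$ by $c_t\psi_d$.

For $T\le R\le S$ and $\chi\in\mathrm{Hom}_{\mathcal F}(R,S)$, put
$$\chi^*d=(\chi|_T)^{-1}\circ d\circ\chi\in Z^1(R;T).$$
Call $d$, or its cohomology class, *stable* if $\chi^*d$ is cohomologous to $d|_R$ for all such $R$ and $\chi$. This condition involves only $N_{\mathcal F}(T)$. In terms of $\psi_d$, it says that for each $\chi$,
$$\chi^{-1}\psi_d\,\chi=c_t\,\psi_d|_R\quad\text{for some }t\in T. \tag{5.1}$$

**Proposition 5.1.** *There is a stable cocycle of weight $p^m$.*

**Proof.** The transgression $\mathrm{End}(T)^S\to H^2(S/T;T)$ sends $p^m\cdot\mathrm{id}$ to $\pm p^m[S]=0$. So there is a cocycle $d$ of weight $p^m$. We average it, adapting the construction of characteristic bisets in [BLO03, §5].

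*Labelled sets.* All subgroups in this proof contain $T$. A *labelled $Q$-set* is a finite $Q/T$-set $\Omega$ with a label $\chi_y\in\mathrm{Rep}_{\mathcal F}(Q_y,S)$ at each point $y$, such that $\chi_{gy}=\chi_yc_g^{-1}$. Here $Q_y$ is the stabilizer of $y$.

The transitive labelled sets $[R,\chi]_Q$ correspond to the $Q$-conjugacy classes of pairs $(R,\chi)$ with $R\le Q$ and $\chi\in\mathrm{Rep}_{\mathcal F}(R,S)$. There are finitely many pairs by (F1). Let $\mathfrak B(Q)$ be the free abelian group on these classes. Define the *marks*, extended additively, by
$$\Phi_\Omega(R,\chi)=\#\{y\in\Omega^R:\chi_y|_R=\chi\}.$$

Let $N_\chi$ be the stabilizer of the class $\chi$ in $N_S(R)$. This is the subgroup that occurs in the extension axiom. If $|R'/T|\le|R/T|$, the mark of $[R',\chi']_Q$ at $(R,\chi)$ equals $|(N_\chi\cap Q)/R|$ when the two pairs are $Q$-conjugate, and equals $0$ otherwise. In particular, elements of $\mathfrak B(Q)$ are determined by their marks.

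A morphism $\eta\in\mathrm{Hom}_{\mathcal F}(Q,S)$ gives a map $\eta^*\colon\mathfrak B(S)\to\mathfrak B(Q)$, by pulling back the action and the labels. It satisfies
$$\Phi_{\eta^*\Omega}(R,\chi)=\Phi_\Omega(\eta(R),\chi\eta^{-1}).$$
Call the pairs $(R,\chi)$ and $(\eta(R),\chi\eta^{-1})$ *equivalent*, for any $\eta\in\mathrm{Hom}_{\mathcal F}(R,S)$.

*An invariant element.* We construct $\Omega\in\mathfrak B(S)$ of cardinality prime to $p$ whose marks are constant on equivalence classes. Start with $\Omega=\sum_{\alpha\in\mathrm{Out}_{\mathcal F}(S)}[S,\alpha]_S$. Suppose the marks are constant on all classes with $|R/T|>n$, and consider a class $\mathcal C$ with $|R/T|=n<|S/T|$.

The images $\chi(R)$, for $(R,\chi)\in\mathcal C$, are all $S$-conjugate to one subgroup $R'$. By (F2), choose an $\mathcal F$-isomorphism $\theta\colon R'\to R^*$ with $R^*$ fully normalized and $\theta\,\mathrm{Aut}_S(R')\,\theta^{-1}\le\mathrm{Aut}_S(R^*)$.

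Given $(R,\chi)\in\mathcal C$, choose a representative of $\chi$ with image $R'$. By the extension axiom, $\theta\chi$ extends to a morphism $\eta$ on $N_\chi$. The element $\eta^*\Omega-\mathrm{incl}^*\Omega$ of $\mathfrak B(N_\chi)$ has zero marks at all subgroups of order greater than $|R|$. So it involves no orbit with such a stabilizer. Its mark at $(R,\chi)$, namely
$$\Phi_\Omega(R^*,\theta^{-1})-\Phi_\Omega(R,\chi),$$
is therefore divisible by $|N_\chi/R|$.

We can thus make the marks constant on $\mathcal C$ by adding a multiple of $[R,\chi]_S$ for each $S$-conjugacy class in $\mathcal C$. This changes no other mark with $|R/T|\ge n$, and does not change $|\Omega|$ modulo $p$. Downward induction on $n$ gives the required $\Omega$. It satisfies $\eta^*\Omega=\mathrm{incl}^*\Omega$ for every $\eta\in\mathrm{Hom}_{\mathcal F}(Q,S)$.

*Averaging.* Define
$$\Theta_Q\colon\mathfrak B(Q)\to H^1(Q;T),\qquad [R,\chi]_Q\mapsto\mathrm{cor}_R^Q\,[\chi^*d].$$
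The double coset formula says that $\eta^*\Theta_S=\Theta_Q\eta^*$. So $\Theta_S(\Omega)$ is stable. Taking $Q=T$ shows that its weight is $|\Omega|p^m$. Divide by the unit $|\Omega|$. ∎

## 6. Stable cocycles preserve fusion

**Theorem 6.1.** *Let $d$ be a stable cocycle of weight $\zeta-1$, with $\zeta\in\mathbb Z_p^\times$. If $p=2$, assume also that $d=2d_0$ for a stable cocycle $d_0$ of weight $(\zeta-1)/2$. Then $\psi=\psi_d$ preserves $\mathcal F$.*

**Proof.** Let $\mathcal E=\{\varphi\in\mathcal F:\psi\varphi\psi^{-1}\in\mathcal F\}$. This is a fusion system over $S$, and it contains $N_{\mathcal F}(T)$ by (5.1). It does not change when $\psi$ is composed with an inner automorphism of $S$. In particular, we may change $d$ by coboundaries.

By Theorem 3.2, it suffices to prove $H\subseteq\mathcal E$ for each root configuration $(B,M,P,H)$. The element $\mu$ and the kernel of $H\to SL_2(p)$ lie in $\mathcal E$. So it suffices to find an element of $H\cap\mathcal E$ whose image generates $SL_2(p)$ together with that of $\mu$.

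Since $d(B)\le B$, the cocycle $d$ induces a cocycle $\bar d\colon N_S(B)/B\to\bar T$. Since $1-x$ is surjective on $\bar T$, we can change $d$ by a coboundary so that $\bar d(x)=0$. Applying $\bar d$ to the equation $gx=xg$, for $g\in\bar P$, shows that
$$\bar d(x)=0\quad\Longrightarrow\quad d(P)\subseteq A. \tag{6.1}$$
The same remarks apply to $d_0$.

**Case 1: $p$ is odd.** The kernel of $H\to SL_2(p)$ is a $p$-group. So we can choose $k\in H$ of order $4$ with $k(a_i)=x_i$ and $k(x_i)=a_i^{-1}$. We show that $k\in\mathcal E$. Put $z=k^2$, which inverts $\bar M$.

*First we make $\psi$ commute with $z$.* By Proposition 4.3, $z$ extends to some $\tilde z\in\mathrm{Aut}_{\mathcal F}(PT)$. Passing to an odd power, we may assume that $\tilde z$ has $2$-power order.

Arrange that $\bar d(x)=0$. By stability, the average of the cocycles $(\tilde z^j)^*d$ differs from $d|_{PT}$ by a coboundary. Add this coboundary to $d$ on all of $S$. We still have $\bar d(x)=0$, because $\tilde z$ normalizes $\langle x\rangle$. By (6.1), $\psi$ now normalizes $P$ and $M$, and by construction it commutes with $z$ on $P$.

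*Next we compute $\psi$ on $\bar M$.* By (6.1), $\bar d$ restricts to a homomorphism $\bar M\to\bar A$. Choose $z_i\in L_i$ acting as $-1$ on $V_i$. By Proposition 4.3 it extends to $MT$. So $z_i^*d-d$ is a coboundary on $MT$, and its value at $x_i$, taken modulo $B$, lies in $(1-x_i)\bar T=T_i$.

This value is $-z_i^{-1}\bar d(x_i)-\bar d(x_i)$. For $j\ne i$, its $T_j$-component is $-2$ times that of $\bar d(x_i)$. Hence $\bar d(x_i)\in T_i$. Since $\sum_i\bar d(x_i)=\bar d(x)=0$, every $\bar d(x_i)$ vanishes. Therefore
$$\psi(a_i)=a_i^\zeta,\qquad\psi(x_i)=x_i .$$
In particular, $\psi$ normalizes the diagonal $SL_2(p)$ acting on $\bar M$.

*Finally we pass from $\bar M$ to $P$.* By the Frattini argument, $C_H(z)$ maps onto $SL_2(p)$. Choose $k'\in C_H(z)$ of order $4$ that acts on $\bar M$ as $\psi k\psi^{-1}$ does. Put $\delta=k'^{-1}\psi k\psi^{-1}\in\mathrm{Aut}(P)$. This automorphism commutes with $z$ and is trivial on $\bar M$.

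Let $C=C_P(z)$. Since $z$ is trivial on $B$ and $P/M$ and inverts $\bar M$, we have $P=MC$ and $M\cap C=B$. Both $k$ and $k'$ normalize $C$ and act trivially on $B$ and on $C/B\cong P/M$. By coprime action they are trivial on $C$. Since $\psi$ normalizes $C$, the automorphism $\delta$ is trivial on $C$.

As $B$ is central in $M$, the map $y\mapsto\delta(y)y^{-1}$ defines a $z$-equivariant homomorphism $\bar M\to B$. It is trivial, because $z$ inverts $\bar M$ and centralizes $B$. So $\delta=1$. Thus $\psi k\psi^{-1}=k'$, and $k\in\mathcal E$.

**Case 2: $p=2$.** Change $d_0$ by a coboundary so that $\bar d_0(x)=0$. By (6.1), $d_0(P)\subseteq A$. Since $\bar A$ has exponent $2$, it follows that $d(P)\subseteq B$. So $\psi$ normalizes $P$ and acts trivially on $\bar P$.

Choose $\rho\in H$ of order $3$. We show that $\rho\in\mathcal E$.

Let $M_i$ be the preimage of $V_i$. For $i\ne j$, the commutator pairing $V_i\times V_j\to B$ is invariant under $L_i$, and is therefore trivial. So the groups $M_i$ commute with each other.

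Put $Q_i=[M_i,\rho]$. We have $C_{M_i}(\rho)=B$, so $M_i=BQ_i$. Hence the derived groups $M_i'$ and $Q_i'$ coincide; they have order at most $2$. Coprime action on $M_i/M_i'$ gives $Q_i\cap B=Q_i'$. Thus $Q_i$ is either $C_2^2$, or a nonabelian group of order $8$ with an automorphism of order $3$, that is, the quaternion group.

For $q\in Q_i$, the cocycle identity gives
$$d(q)=2d_0(q)=d_0(q^2)+\bigl(d_0(q)-q\cdot d_0(q)\bigr).$$
The first term lies in $Q_i'$, since $q^2\in Q_i'\le T$. The second lies in $[M,Q_i]=Q_i'$. So $\psi$ normalizes $Q_i$ and acts trivially on $Q_i/Q_i'$.

It follows that $\psi|_{Q_i}=c_{v_i}$ for some $v_i\in Q_i$. Take $v_i=1$ when $Q_i$ is abelian. Otherwise $\bar v_i$ is uniquely determined. Put $v=\prod v_i$ and $Q=\prod Q_i$.

Let $C=C_P(\rho)\ge B$, so that $P=MC=QC$. The group $C$ permutes the $Q_i$. Its conjugation action on $M$ commutes with $\psi$, because $\psi(g)\in Bg$ for $g\in C$ and $B$ centralizes $M$. So $C$ permutes the $\bar v_i$, and $\bar v$ is central in $\bar P$.

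Hence $c_v^{-1}\psi$ is trivial on $\bar P$, and so normalizes $C$. It is also trivial on $Q$. It therefore commutes with $\rho$ on both $Q$ and $C$, and so on $P$. Thus $\rho\in\mathcal E$. ∎

## 7. Proofs of the main theorems

### Proof of Theorem A

The inclusion $\mathrm{Deg}(\mathcal G)\le\Gamma_m$ is [JLL, Proposition 2.8(i)].

By Proposition 5.1, fix a stable cocycle $d$ of weight $p^m$. For $\zeta=1+p^m\lambda\in\Gamma_m$, put $\psi^{(\zeta)}=\psi_{\lambda d}$. If $\zeta'=1+p^m\lambda'$, then
$$\psi^{(\zeta)}\psi^{(\zeta')}=\psi_{(\lambda+\zeta\lambda')d}=\psi^{(\zeta\zeta')}.$$
By Theorem 6.1, $\psi^{(\zeta)}$ preserves $\mathcal F$ for all $\zeta\in\Gamma_m$ if $p$ is odd, and for all $\zeta\in\Gamma_{m+1}$ if $p=2$.

*Lifting one automorphism.* We recall the standard argument. Let $\psi$ be one of these fusion preserving automorphisms. Twisting $\mathcal L$ by $\psi$ gives another centric linking system associated to $\mathcal F$. By (F6), there is an automorphism $\Psi$ of $\mathcal L$ with
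$$\Psi(P)=\psi(P),\qquad[\Psi(f)]=\psi[f]\psi^{-1},\qquad\Psi(\delta_P(g))=\delta_{\psi(P)}(\psi(g))\quad(g\in P),$$
where the $\delta_P$ are the distinguished monomorphisms.

Let $\iota_P\colon P\to S$ be the inclusion in $\mathcal L$. Write $\Psi(\iota_P)=\iota_{\psi(P)}\widehat{z_P}$, where $z_P\in Z(\psi(P))$ and $z_S=1$. For each $f\colon P\to Q$, replace $\Psi(f)$ by $\widehat{z_Q}\,\Psi(f)\,\widehat{z_P}^{-1}$. The displayed properties still hold, and now $\Psi(\iota_P)=\iota_{\psi(P)}$.

For $g\in N_S(P,Q)$, apply $\Psi$ to the equation $\iota_Q\widehat g=\delta_S(g)\iota_P$. Morphisms of $\mathcal L$ are monomorphisms [JLL, Corollary 1.8], so $\Psi(\widehat g)=\widehat{\psi(g)}$. Thus $\Psi$ covers $\psi$. This proves the statements about $\mathrm{Deg}(\mathcal G)$.

*Constructing the section.* Let $k=m$ if $p$ is odd, and $k=\max(m+1,2)$ if $p=2$. Put $N_j=(p-1)p^j$ if $k=0$, and $N_j=p^j$ otherwise. There is $\gamma\in\Gamma_k$ such that $n\mapsto\gamma^n$ is an isomorphism $\varprojlim\mathbb Z/N_j\to\Gamma_k$. Choose $\Psi$ covering $\psi=\psi^{(\gamma)}$.

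We claim that each morphism $f\colon P\to Q$ of $\mathcal L$ is fixed by some $\Psi^{N_j}$.

Any given element of $S$ is fixed by $\psi^{(\zeta)}$ for all $\zeta$ close enough to $1$. Each of $P$ and $Q$ is generated by its identity component and finitely many elements, and $[f]$ commutes with power maps on the identity component of $P$. So for $\zeta$ close to $1$, the automorphism $\psi^{(\zeta)}$ normalizes $P$ and $Q$ and commutes with $[f]$.

Hence $\Psi^{N_j}(f)=f\widehat z$ for some $j$ and some $z\in Z(P)$. Let $Z$ be the finite group of elements of $Z(P)$ whose order divides that of $z$. Every power of $\Psi^{N_j}$ sends $f$ into $f\widehat Z$. Increase $j$ so that $\psi^{N_j}$ fixes $Z$ pointwise. Then $\Psi^{N_j}(f)=f\widehat{z'}$ with $z'\in Z$, and $\Psi^{N_j|Z|}(f)=f$. This proves the claim.

For $n\in\varprojlim\mathbb Z/N_j$, define $\Psi^n(f)=\Psi^{n_j}(f)$, where $j$ is large and $n_j$ is an integer congruent to $n$ modulo $N_j$. By the claim, this defines an action of $\varprojlim\mathbb Z/N_j$ by automorphisms of $\mathcal L$.

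For large $j$, the automorphisms $\psi^{n_j}$ and $\psi^{(\gamma^n)}$ have the same effect on any given element of $S$, subgroup of $S$, or morphism of $\mathcal F$. So $\Psi^n$ covers $\psi^{(\gamma^n)}$. The required section is $\gamma^n\mapsto(\psi^{(\gamma^n)},\Psi^n)$. ∎

### Proof of Theorem B

An automorphism preserving $\mathcal F$ clearly preserves $N_{\mathcal F}(T)$. Conversely, let $\psi$ be an Adams automorphism preserving $N_{\mathcal F}(T)$. It is normal, so $\psi=\psi_d$ for some cocycle $d$.

Let $T\le R$ and $\chi\in\mathrm{Hom}_{\mathcal F}(R,S)$. The morphisms $\psi\chi\psi^{-1}$ and $\chi$ of $\mathcal F$ agree on $T$, which is $\mathcal F$-centric. Two morphisms that agree on a normal centric subgroup differ by conjugation by an element of its centre [BLO14, Lemma 2.4]. So $\psi\chi\psi^{-1}=\chi c_t$ for some $t\in T$, which is (5.1). Thus $d$ is stable, and $\psi$ preserves $\mathcal F$ by Theorem 6.1.

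It follows that the kernel of the degree map on $\mathrm{Ad}(\mathcal F)/\mathrm{Aut}_T(S)$ is the group of stable classes of weight $0$. These are the stable classes in $H^1(S/T;T)$.

Now $S/T=\mathrm{Aut}_S(T)$ is a Sylow $p$-subgroup of $W$. Each $\chi$ as above induces conjugation by $\chi|_T\in W$ on $R/T$. Conversely, by the extension axiom, every element of $W$ that conjugates $R/T$ into $S/T$ arises in this way. By the Cartan–Eilenberg stable elements theorem, the kernel is $H^1(W;T)$.

The image of the degree map is $\Gamma_m$, and $\zeta\mapsto\psi^{(\zeta)}$ is a section. For a cocycle $e$ of weight $0$ we have $\psi^{(\zeta)}\psi_e(\psi^{(\zeta)})^{-1}=\psi_{\zeta e}$. This gives the semidirect product.

Finally, for odd $p$, [LL17, Proposition 1.1] gives
$$\mathrm{Ad}^{\rm geom}(\mathcal G)\cong\mathrm{Ad}(\mathcal F)/(\mathrm{Ad}(\mathcal F)\cap\mathrm{Aut}_{\mathcal F}(S)).$$
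By [BLO14, Lemma 2.4] again, the degree maps $(\mathrm{Ad}(\mathcal F)\cap\mathrm{Aut}_{\mathcal F}(S))/\mathrm{Aut}_T(S)$ isomorphically onto $D(\mathcal F)$. The exact sequence follows. ∎
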